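\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm, mathtools, mathrsfs, enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newtheorem*{thmA}{Theorem \ref{thm:dr}}
\newtheorem*{thmB}{Theorem \ref{thm:degree}}
\newtheorem*{thmC}{Theorem \ref{thm:sharp}}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sT}{\mathscr{T}}
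\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bJ}{\overline{\mathcal{J}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\NNS}{\mathbf{NS}}
\DeclareMathOperator{\Pic}{\mathbf{Pic}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\charac}{char}

\begin{document}
\title{Sharp Bounds on the Torsion of N\'eron--Severi Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\hookrightarrow\PP^r$ be a smooth projective variety cut out by forms of degree at most $d$. We prove that the finite group scheme $(\NNS X)_\tor=\Pic^\tau X/(\Pic^0X)_\red$ has order at most $2^{(6d)^r}$. If $X$ is connected of degree $D$, we also bound this order by $\exp(O(D^2\log D))$, with an absolute constant. In every positive characteristic both exponents are optimal: for fixed $r\geq5$ the largest order is $\exp(\Theta(d^r))$, and the largest order in degree at most $D$ is $\exp(D^{2+o(1)})$. The same results hold for the torsion of the abelianized Nori fundamental group scheme.
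\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of any characteristic, and let $X\hookrightarrow\PP^r$ be a smooth connected projective variety over $k$. The N\'eron--Severi group $\NS X=\pic X/\pic^0X$ is finitely generated, so $(\NS X)_\tor$ is finite. This finite group is computable by work of Poonen, Testa and van Luijk \cite{PTL}, and Kweon \cite{Kwe1} bounded its order explicitly. For $k=\mathbb{C}$, Gu \cite[Theorem~1.1]{Gu} recently obtained
\begin{equation}\label{eqn:Gu}
\#(\NS X)_\tor\leq\left(768g^5(g+2)\right)^g,
\end{equation}
where $g$ is the genus of a smooth curve section of $X$.

In positive characteristic, the Picard scheme can be nonreduced \cite{Igu}, and $\NS X$ does not detect this. A finer invariant is the N\'eron--Severi group scheme
\[\NNS X=\Pic X/(\Pic^0X)_\red.\]
Its torsion $(\NNS X)_\tor$ is a finite group scheme whose group of points is $(\NS X)_\tor$. Write $\exp_ab=a^b$. If $X$ is defined by forms of degree $\leq d$, then Kweon \cite[Section~5]{Kwe2} showed that
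\[\#(\NNS X)_\tor\leq\exp_2\exp_2\exp_2\exp_d\exp_2(2r+6\log_2r).\]
We know of no later improvement for the group scheme. Our first result is the following.

\begin{thmA}
Let $X\hookrightarrow\PP^r$ be a smooth projective variety, not necessarily connected, defined by forms of degree $\leq d$. Then
\[\#(\NNS X)_\tor\leq2^{(6d)^r}.\]
\end{thmA}

Our second bound depends on neither $r$ nor $\dim X$.

\begin{thmB}
Let $X\hookrightarrow\PP^r$ be a smooth connected projective variety of degree $D$. Then
\[\#(\NNS X)_\tor\leq\max\{18D^2,2^{360}\}^{3D^2}.\]
\end{thmB}

Neither the exponent of $d^r$ nor that of $D^2$ can be lowered. Let $N(d,r)$ be the maximum of $\#(\NNS X)_\tor$ over smooth connected $X\hookrightarrow\PP^r$ defined by forms of degree $\leq d$. Let $M(D)$ be the maximum over smooth connected projective $X$ of degree $\leq D$.

\begin{thmC}
Suppose that $\charac k=p>0$.
\begin{enumerate}[label=(\alph*)]
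\item There is a constant $\delta$, depending only on $p$, such that for $r\geq5$ and $d\geq4\delta$,
\[\frac{1}{r!}\left(\frac{d}{2\delta}\right)^r\leq\log_2N(d,r)\leq(6d)^r.\]
\item We have $\log M(D)=D^{2+o(1)}$ as $D\to\infty$.
\end{enumerate}
\end{thmC}

Thus, $\log N(d,r)$ has order of magnitude exactly $d^r$ for each fixed $r\geq5$ and $p$. Over $\mathbb{C}$, inequality (\ref{eqn:Gu}) gives the smaller bound $O_r(d^{r-1}\log d)$. In particular, (\ref{eqn:Gu}) is false for $(\NNS X)_\tor$ in every positive characteristic. For small $d$, the double exponential in $r$ is needed in all characteristics (Theorem~\ref{thm:fibers}). We do not determine the growth for $r=4$, or the best constant in front of $d^r$.

The Cartier dual of $(\NNS X)_\tor$ is the torsion of the abelianized Nori fundamental group scheme. Hence, these theorems apply to it as well, and the upper bounds also hold for $\pi_1^\et(X,x_0)^\ab_\tor$.

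Section~\ref{sec:matrices} treats surfaces. As in \cite{Kwe2}, we use a flat cover of $\Pic^\tau X$, but ours is a scheme of $3\times3$ matrices cut out by quadrics, rather than a Hilbert scheme. Section~\ref{sec:numerical} reduces to surfaces by an effective Lefschetz theorem, and Section~\ref{sec:dr} proves Theorem~\ref{thm:dr}. Section~\ref{sec:theta} proves Theorem~\ref{thm:degree}. There we combine a Lefschetz pencil, an auxiliary section on a Jacobian and a zero estimate. This is the strategy used over $\mathbb{C}$ by Gu \cite{Gu}, following Gao and Gu \cite{GG}, although we construct the section differently. Section~\ref{sec:lower} gives the examples, and Section~\ref{sec:pi} concerns fundamental groups.

\section{Notation}
A closed subscheme $X\hookrightarrow\PP^r$ is \emph{defined by forms of degree $\leq d$} if $\sI_X(d)$ is globally generated. The hyperplane class is $H$. For smooth $X$, we write $K_X$, $\sN_X$ and $b_1(X)$ for the canonical class, the normal bundle in $\PP^r$ and the first $\ell$-adic Betti number. Here and below, $\ell\neq\charac k$ is a prime.

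The order of a finite $k$-scheme $G$ is $\#G=\dim_k\Gamma(G,\OO_G)$. For a $k$-scheme $Z$ of finite type, let
\[\mult Z\coloneqq\sum_V\length\OO_{Z,V},\]
where $V$ runs over the irreducible components of $Z$.

We use the following standard facts for a smooth connected projective $X$; see \cite{Kle}. The open subgroup scheme $\Pic^\tau X\subset\Pic X$ is projective, and its points form the group $\pic^\tau X$ of numerically trivial invertible sheaves. Its Lie algebra is $H^1(X,\OO_X)$. The subgroup $(\Pic^0X)_\red$ is an abelian variety of dimension $b_1(X)/2$, and
\[(\NNS X)_\tor=\Pic^\tau X/(\Pic^0X)_\red.\]
This quotient is trivial if $\dim X\leq1$ or $X=\PP^r$.

Let $\sT_X$ be the bundle of tangent spaces to the affine cone over $X$. It fits in exact sequences
\begin{gather*}
0\rightarrow\sT_X\rightarrow\OO_X^{\oplus(r+1)}\rightarrow\sN_X(-1)\rightarrow0,\\
0\rightarrow\OO_X(-1)\rightarrow\sT_X\rightarrow T_X(-1)\rightarrow0.
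\end{gather*}
In particular, $K_X+(\dim X+1)H=c_1(\sT_X^\vee)$ is base point free.

\section{Matrices of Rank One}\label{sec:matrices}
This section bounds $\#(\NNS S)_\tor$ for a surface $S$ in terms of $(K_S+4H)^2$. We begin with a known form of B\'ezout's theorem. Its proof is the intersection procedure of St\"uckrad and Vogel \cite{Vog}.

\begin{lem}\label{lem:bezout}
Let $X\hookrightarrow\PP^r$ be a smooth connected projective variety of dimension $n$. Let $Z\subset X$ be a closed subscheme such that $\sI_{Z\subset X}(d)$ is globally generated, where $d\geq1$. Then
\[\sum_V(\length\OO_{Z,V})\,d^{\dim V}\deg V\leq d^n\deg X,\]
where $V$ runs over the irreducible components of $Z$.
\end{lem}
\begin{proof}
We may assume that $Z\neq X$. Put $\Gamma_0=[X]$. Given an effective cycle $\Gamma_{i-1}$ with no component in $Z$, choose a section $f_i$ of $\sI_{Z\subset X}(d)$ vanishing on none of its components. Write $\operatorname{div}(f_i)\cdot\Gamma_{i-1}=\Gamma_i+\Delta_i$, where $\Delta_i$ collects the components contained in $Z$. Then $\deg\Gamma_i+\deg\Delta_i=d\deg\Gamma_{i-1}$, so
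\[\sum_{i=1}^nd^{n-i}\deg\Delta_i\leq d^n\deg X.\]
Let $V$ be a component of $Z$ of codimension $e$. No $\Delta_i$ with $i<e$ contains $V$, and $\OO_{X,V}$ is Cohen--Macaulay. By induction on $i\leq e$, the sequence $f_1,\dots,f_i$ is therefore regular in $\OO_{X,V}$, and it cuts out the cycle $\Gamma_i+\Delta_i$ near the generic point of $V$. Thus, the coefficient of $V$ in $\Delta_e$ is $\length\OO_{X,V}/(f_1,\dots,f_e)\geq\length\OO_{Z,V}$.
\end{proof}

\begin{lem}\label{lem:flat}
If $Z\rightarrow G$ is a faithfully flat morphism of finite type onto a finite $k$-scheme, then $\#G\leq\mult Z$.
\end{lem}
\begin{proof}
Over each $\gamma\in G$ lies a component $V$ of $Z$. The local homomorphism $\OO_{G,\gamma}\rightarrow\OO_{Z,V}$ of artinian rings is flat, so $\length\OO_{G,\gamma}\leq\length\OO_{Z,V}$.
\end{proof}

\begin{thm}\label{thm:matrices}
Let $S$ be a smooth connected projective surface, and let $\sM$ be an invertible sheaf. Suppose that $\sL\otimes\sM$ is globally generated and $H^1(S,\sL\otimes\sM)=0$ for every $\sL\in\pic^\tau S$. Then
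\[\log_2\#(\NNS S)_\tor\leq9\,h^0(S,\sM^2).\]
\end{thm}
\begin{proof}
The homomorphisms $\varphi\colon(\sM^{-1})^{\oplus3}\rightarrow\sM^{\oplus3}$ form an affine space of dimension $N=9h^0(S,\sM^2)$. Let $R$ be the closed subscheme defined by $\wedge^2\varphi=0$. These equations are quadratic, so Lemma~\ref{lem:bezout} applied in $\PP^N$ gives $\mult R\leq2^N$.

Let $R^\circ\subset R$ be the open subscheme where $\varphi$ vanishes at no point of $S$. Locally on $S\times R^\circ$, one entry of the universal matrix is a unit and all its $2\times2$ minors vanish. Hence, its image is invertible and locally a direct summand, and the formation of the image commutes with base change. This defines a morphism $R^\circ\rightarrow\Pic S$. Let $R^\tau$ be the preimage of $\Pic^\tau S$, which is open in $R$. We claim that $R^\tau\rightarrow\Pic^\tau S$ is surjective and smooth.

Let $\sL\in\pic^\tau S$. Three general sections $s_j$ of $\sL\otimes\sM$ have no common zero, and neither do three general sections $t_i$ of $\sL^{-1}\otimes\sM$. The matrix $(t_is_j)$ is a point of $R^\tau$ over $\sL$.

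Next, let $\Lambda'\rightarrow\Lambda$ be a surjection of finite local $k$-algebras whose kernel has length one. Let $\varphi\in R^\tau(\Lambda)$ have image $\sL$, and let $\sL'$ be a lifting of $\sL$ to $S_{\Lambda'}$. Factoring $\varphi$ through $\sL$ writes it as $(t_is_j)$, where $s_j$ and $t_i$ are sections of $\sL\otimes\sM$ and $\sL^{-1}\otimes\sM$. The obstructions to lifting these sections lie in $H^1(S,\sL_0^{\pm1}\otimes\sM)=0$, where $\sL_0=\sL|_S$. The products of the liftings give a point of $R^\tau(\Lambda')$ over $\varphi$ and $\sL'$. This proves the claim.

Consequently, $R^\tau\rightarrow(\NNS S)_\tor$ is faithfully flat, and Lemma~\ref{lem:flat} gives
\[\#(\NNS S)_\tor\leq\mult R^\tau\leq\mult R\leq2^N.\qedhere\]
\end{proof}

To find $\sM$, we use a well-known argument of Tango and Mukai \cite[Theorem~1]{Muk}.

\begin{lem}\label{lem:tango}
Let $Y$ be a smooth connected projective variety with $\dim Y\geq2$. Let $\sA$ be an ample invertible sheaf with $H^1(Y,\sA^{-1})\neq0$. Then there is a nonzero homomorphism $\sA^q\rightarrow\Omega^1_Y$ for some $q\geq2$.
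\end{lem}
\begin{proof}
By Kodaira vanishing, $\charac k=p>0$. By Serre duality and Serre vanishing, some $\mathscr{B}=\sA^{p^e}$ with $e\geq0$ satisfies $H^1(\mathscr{B}^{-1})\neq0$ and $H^1(\mathscr{B}^{-p})=0$. Let $F$ be the absolute Frobenius. Then $(F_*\OO_Y/\OO_Y)\otimes\mathscr{B}^{-1}$ has a nonzero section. Differentiation embeds this sheaf in $F_*(\Omega^1_Y\otimes\mathscr{B}^{-p})$.
\end{proof}

\begin{thm}\label{thm:surface}
Let $S\hookrightarrow\PP^r$ be a smooth connected projective surface. Then
\[\log_2\#(\NNS S)_\tor\leq135\,(K_S+4H)^2.\]
\end{thm}
\begin{proof}
Since $K_S+3H$ is base point free, $B=K_S+4H$ is very ample. Let $\sM=\OO_S(2B)$, and let $\sL\in\pic^\tau S$. The sheaf $\sA=\sL(B+3H)$ is ample, and Serre duality gives
\[H^1(\sL\otimes\sM(-1))^\vee=H^1(\sA^{-1}),\qquad H^2(\sL\otimes\sM(-2))^\vee=H^0(\sL^{-1}(-B-2H))=0.\]
The bundle $\Omega^1_S(2)$ is globally generated with first Chern class $B$, so its invertible subsheaves have $H$-degree at most $B\cdot H$. Thus, it contains no $\sA^q(2)$ with $q\geq2$, and $H^1(\sA^{-1})=0$ by Lemma~\ref{lem:tango}. Therefore, $\sL\otimes\sM$ is $0$-regular in the sense of Castelnuovo and Mumford, and Theorem~\ref{thm:matrices} applies. For a smooth curve $C\in|B|$, we have
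\[h^0(S,4B)\leq\sum_{i=0}^4h^0(C,iB|_C)\leq\sum_{i=0}^4(i+1)B^2=15B^2.\qedhere\]
\end{proof}

\section{Numerical Conditions for the Lefschetz Theorem}\label{sec:numerical}
Let $X\hookrightarrow\PP^r$ be a smooth connected projective variety of dimension $n\geq2$, codimension $c\geq1$ and degree $D$. We look for a surface $S\subset X$ of small degree such that $(\NNS X)_\tor$ embeds in $(\NNS S)_\tor$. The degrees of the hypersurfaces cutting out $S$ will be read off from the integers
\[s_i=s_i(X)\coloneqq c_i(\sN_X(-1))\cdot H^{n-i}\qquad(0\leq i\leq n).\]

Let $W\subset X\times\PP^r$ be the bundle of lines in $\sT_X$, and let $h$ and $\xi$ be the hyperplane classes of the two factors. Then $\dim W=2n$, and $W$ is the zero scheme of a regular section of $\sN_X(-1)\boxtimes\OO(1)$. Hence,
\begin{equation}\label{eqn:si}
s_i=W\cdot\xi^{n+i}h^{n-i}\geq0.
\end{equation}
Part (a) below is a classical consequence of Severi's double point formula.

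\begin{lem}\label{lem:si}
\begin{enumerate}[label=(\alph*)]
\item We have $s_0+s_1+\dots+s_n\leq D^2$.
\item If $\sN_X^\vee(d)$ is globally generated, then $s_i\leq\binom{c}{i}(d-1)^iD$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The join of two copies of $X$ in $\PP^{2r+1}$ has dimension $2n+1$ and degree $D^2$. The linear forms $x_j-x_j'$ cut out a copy of $X$ in its smooth locus, with normal bundle $\sT_X(1)$. Blow it up. The exceptional divisor is $W$. Write $h$ for the pullback of the hyperplane class. Then $h-W$ is base point free and restricts to $\xi$ on $W$. Thus,
\[D^2=h^{2n+1}=(h-W)^{2n+1}+W\cdot\sum_{a=0}^{2n}\xi^{2n-a}h^a\geq\sum_{i=0}^ns_i.\]

(b) Choose $c$ sections of $\sN_X^\vee(d)$ which generate it over a dense open subset of $X$. They give $c$ divisors of class $\xi+(d-1)h$ on $X\times\PP^r$ which cut out $W$ over that subset. Hence, there are subvarieties $X\times\PP^r=W_0\supsetneq\dots\supsetneq W_c=W$ such that $W_j$ is a component of an effective divisor of class $\xi+(d-1)h$ on $W_{j-1}$. Since $\xi$ and $h$ are nef,
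\[s_i\leq(\xi+(d-1)h)^c\,\xi^{n+i}h^{n-i}\cdot[X\times\PP^r]=\binom{c}{i}(d-1)^iD.\qedhere\]
\end{proof}

\begin{defi}
For $1\leq i\leq n$, let $\rho_i$ be the largest real number such that $s_j\geq\rho_is_{j-1}$ for all $1\leq j\leq i$. Let $m_i$ be the smallest positive integer such that $2m_i+1>\rho_i$.
\end{defi}

Both sequences are nonincreasing, and $\rho_1=s_1/D$.

\begin{lem}\label{lem:vanishing}
Let $Y$ be a smooth transverse linear section of $X$ of dimension $i\geq2$. Then $H^1(Y,\sL(-m))=0$ for every $\sL\in\pic^\tau Y$ and $m\geq m_i$.
\end{lem}
\begin{proof}
Since $\sN_Y(-1)=\sN_X(-1)|_Y\oplus\OO_Y^{\oplus(n-i)}$, we have $s_j(Y)=s_j$ for $j\leq i$. Suppose that the group is nonzero, and let $\sA=\sL^{-1}(m)$. Lemma~\ref{lem:tango} gives $q\geq2$ and a nonzero homomorphism $\sT_Y\rightarrow T_Y(-1)\rightarrow\sA^{-q}(-1)$. Thus, $\xi-(qm+1)h$ is numerically equivalent to an effective divisor on the bundle of lines in $\sT_Y$. Intersect it with $\xi^{i+j-1}h^{i-j}$. By (\ref{eqn:si}) for $Y$, we get $s_j\geq(qm+1)s_{j-1}$ for $1\leq j\leq i$. Then $\rho_i\geq2m+1$, a contradiction.
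\end{proof}

\begin{lem}\label{lem:restriction}
Let $Y$ be a smooth connected projective variety with $\dim Y\geq2$, and let $Y'\subset Y$ be a smooth ample divisor. Let $P\subset\Pic^\tau Y$ be a closed subgroup scheme such that $H^1(Y,\sL(-Y'))=0$ for every $\sL\in P(k)$. Then $P\rightarrow\Pic^\tau Y'$ is a closed embedding.
\end{lem}
\begin{proof}
The kernel has zero Lie algebra, because $H^1(Y,\OO_Y(-Y'))=0$. If $\sL\in P(k)$ is trivial on $Y'$, then a trivializing section lifts to $Y$. A numerically trivial invertible sheaf with a nonzero section is trivial. Hence, the kernel is the trivial group scheme.
\end{proof}

\begin{thm}\label{thm:lefschetz}
Let $S$ be the intersection of $X$ with general hypersurfaces of degrees $m_3,\dots,m_n$. Then $\Pic^\tau X\rightarrow\Pic^\tau S$ is a closed embedding which identifies $(\Pic^0X)_\red$ with $(\Pic^0S)_\red$. In particular,
\[\#(\NNS X)_\tor\leq\#(\NNS S)_\tor.\]
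Moreover, $H^1(S,\sL(-2m_2)|_S)=0$ for every $\sL\in\pic^\tau X$.
\end{thm}
\begin{proof}
Fix $2\leq i\leq n$ and $m\geq m_i$. The tuples of forms of degrees $m_{i+1},\dots,m_n$ which cut out an $i$-dimensional subscheme $X_i\subset X$ form an irreducible variety, over which the $X_i$ form a flat family. Since $\Pic^\tau X$ is proper, semicontinuity shows that the condition
\begin{equation}\label{eqn:open}
H^1(X_i,\sL(-m)|_{X_i})=0\quad\text{for every }\sL\in\pic^\tau X
\end{equation}
is open. Suppose that the forms are powers of general linear forms, and let $Y$ be the corresponding linear section. Then $\OO_{X_i}$ has a filtration with quotients $\OO_Y(-a)$, $a\geq0$, so (\ref{eqn:open}) holds by Lemma~\ref{lem:vanishing}. Thus, it holds for general forms.

The case $i=2$, $m=2m_2$ is the last assertion. For general forms, $X=X_n\supset\dots\supset X_2=S$ are smooth and connected. Applying Lemma~\ref{lem:restriction} with $m=m_i$ for $i=n,\dots,3$, we see that $\Pic^\tau X\rightarrow\Pic^\tau S$ is a closed embedding. Finally, $b_1(X)=b_1(S)$ by the weak Lefschetz theorem, so the two abelian varieties have the same dimension.
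\end{proof}

We record the size of $S$. Let
\[\Pi=\prod_{i=3}^nm_i,\qquad\sigma=\sum_{i=3}^n(m_i-1),\]
and let $u$ be the number of $i\geq3$ with $m_i\geq2$. These indices are $3,\dots,u+2$. If $m_i\geq2$, then $\rho_i\geq2m_i-1$, so $m_i\leq2\rho_i/3$ and $m_i-1\leq\rho_i/2$. Therefore,
\begin{equation}\label{eqn:size}
\Pi\leq(2/3)^u\rho_3\cdots\rho_{u+2}\quad\text{and}\quad\sigma\leq u\rho_2/2.
\end{equation}
We will also use that every integer $u\geq0$ satisfies
\begin{equation}\label{eqn:elementary}
(2/3)^u(1+u/2)\leq1\quad\text{and}\quad(2/3)^u(1+u/2)^2\leq2.
\end{equation}

\section{The Bound in Terms of \texorpdfstring{$d$ and $r$}{d and r}}\label{sec:dr}
We now combine the two preceding sections.

\begin{thm}\label{thm:dr}
Let $X\hookrightarrow\PP^r$ be a smooth projective variety, not necessarily connected, defined by forms of degree $\leq d$. Then
\[\#(\NNS X)_\tor\leq2^{(6d)^r}.\]
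\end{thm}
\begin{proof}
The order is multiplicative over the connected components $Y$ of $X$, and Lemma~\ref{lem:bezout} gives $\sum_Yd^{\dim Y}\deg Y\leq d^r$. Hence, it suffices to prove
\begin{equation}\label{eqn:component}
\log_2\#(\NNS X)_\tor\leq6^rd^nD
\end{equation}
when $X$ is connected of dimension $n$ and degree $D$, and $\sN_X^\vee(d)$ is globally generated. We may assume that $n\geq2$ and $c=r-n\geq1$. Take $S$ as in Theorem~\ref{thm:lefschetz}.

The class $c(d-1)H-K_X-(n+1)H=c_1(\sN_X^\vee(d))$ is nef. By adjunction,
\[K_S+4H=\left(K_X+(n+1)H+(\sigma+1)H\right)|_S.\]
Moreover, $\rho_2\leq\rho_1\leq c(d-1)$, so $c(d-1)+\sigma+1\leq(1+u/2)cd$ by (\ref{eqn:size}). Since $K_S+4H$ is nef, it follows that
\begin{equation}\label{eqn:KS}
(K_S+4H)^2\leq(1+u/2)^2c^2d^2\,\Pi D.
\end{equation}

If $u=0$, then $\Pi=1$, and Theorems~\ref{thm:surface} and~\ref{thm:lefschetz} give $\log_2\#(\NNS X)_\tor\leq135c^2d^2D$. This implies (\ref{eqn:component}), because $135c^2\leq6^{c+2}\leq6^r$.

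Suppose that $u\geq1$, so $n\geq u+2\geq3$. By Lemma~\ref{lem:si}(b),
\[\rho_1\cdots\rho_{u+2}\leq s_{u+2}/D\leq2^cd^{u+2}.\]
As the $\rho_i$ are nonincreasing, $\rho_3\cdots\rho_{u+2}\leq(2^cd^{u+2})^{u/(u+2)}\leq2^cd^u$. Now (\ref{eqn:size}), (\ref{eqn:elementary}) and (\ref{eqn:KS}) give $(K_S+4H)^2\leq2c^22^cd^nD$. This implies (\ref{eqn:component}) in the same way, because $270c^22^c\leq6^{c+3}\leq6^r$.
\end{proof}

\section{Theta Divisors and the Bound in Terms of the Degree}\label{sec:theta}
For a surface of degree $D$, the number $(K_S+4H)^2$ can be of order $D^3$. We will see that this forces $K_S^2\leq8\chi(\OO_S)$. For such surfaces there is a second bound.

\begin{thm}\label{thm:theta}
Let $S\hookrightarrow\PP^r$ be a smooth connected projective surface with $K_S^2\leq8\chi(\OO_S)$. Let $P\subset\Pic^\tau S$ be a closed subgroup scheme containing $A=(\Pic^0S)_\red$. Let $m\geq2$ be such that $H^1(S,\sL(-m))=0$ for every $\sL\in P(k)$, and let $g$ be the genus of a smooth curve in $|mH|$. Then
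\[\#(P/A)\leq6^gg!.\]
\end{thm}

The first ingredient is a zero estimate in the style of Philippon \cite{Phi}, adapted to nonreduced subgroups.

\begin{lem}\label{lem:zero}
Let $J$ be an abelian variety of dimension $g$ over an algebraically closed field. Let $P\subset J$ be a closed subgroup scheme, let $A=P^0_\red$, and suppose that $J/A$ is simple. If an ample effective divisor $E$ contains $P$ as a subscheme, then $\#(P/A)\leq(3E)^g$.
\end{lem}
\begin{proof}
Call an integral closed subscheme $V\subset J$ \emph{admissible} if the addition map $P\times V\rightarrow J$ factors through $E$. The origin is admissible. Choose an admissible $V$ of maximal dimension.

For a finite subscheme $Z\subset P\times V$, let $\mu\colon J\times Z\rightarrow J$ be the addition map, and let $\sE_Z=\mathrm{pr}_{1*}\mu^*\OO_J(E)$. This vector bundle has a filtration whose quotients are translates of $\OO_J(E)$. The equation of $E$ gives a section of $\sE_Z$. Its zero scheme $T_Z$ is the largest subscheme of $J$ such that $T_Z\times Z\rightarrow J$ factors through $E$. As $J$ is noetherian, some $T=T_Z$ is contained in all the others. By Krull's intersection theorem, $T\times P\times V\rightarrow J$ factors through $E$. Moreover, $P\subset T$, because $P$ is a subgroup scheme.

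We claim that each component $x+A$ of $P$ is a component of $T$. Let $T'$ be a component of $T_\red$ containing $x+A$. The morphism $P\times T'\times V\rightarrow P\times(T'+V)$ is schematically dominant, so $T'+V$ is admissible. By maximality, $T'+V=x+V$. Thus, $T'-x$ lies in the reduced identity component of the stabilizer of $V$. This abelian subvariety contains $A$, and it is not $J$ because $V\subset E$. Hence, it equals $A$, which proves the claim.

By the claim and Lemma~\ref{lem:flat}, $\#(P/A)\leq\mult P\leq\mult T$. The bundle $\sE_Z^\vee(3E)$ is an iterated extension of translates of $\OO_J(2E)$, which are globally generated and have no $H^1$. So it is globally generated, and so is its quotient $\sI_{T\subset J}(3E)$. Since $3E$ is very ample, Lemma~\ref{lem:bezout} with $d=1$ gives $\mult T\leq(3E)^g$.
\end{proof}

The second ingredient is the divisor $E$. Let $k'$ be an algebraic closure of $k(\PP^1)$.

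\begin{lem}\label{lem:auxiliary}
Let $Y$ be a smooth connected projective surface with $K_Y^2<8\chi(\OO_Y)$. Let $f\colon Y\rightarrow\PP^1$ be a generically smooth morphism with a section, whose fibers are integral curves of arithmetic genus $g\geq1$ with at most nodes. Let $J$ be the Jacobian of the generic fiber over $k'$. Then $(\Pic^\tau Y)_{k'}\rightarrow J$ factors through an effective divisor algebraically equivalent to twice the theta divisor.
\end{lem}
\begin{proof}
\emph{Step 1: theta bundles.} Let $\pi\colon\bJ\rightarrow\PP^1$ parametrize torsion-free sheaves of rank one and degree zero on the fibers of $f$. By \cite{AIK,AK}, it carries a universal sheaf $\mathscr{U}$, and $\pi$ is flat and projective with integral local complete intersection fibers. The invertible sheaves form a semiabelian scheme $\cJ\subset\bJ$, which acts on $\bJ$ and whose complement has codimension at least two. Hence, $\bJ$ and $\bJ\times_{\PP^1}\bJ$ are normal with integral fibers. An invertible sheaf on $\bJ$, or on $\cJ\times_{\PP^1}\cJ$, is therefore determined by its generic fiber and its degree on the zero section.

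For an invertible sheaf $\sF$ on $Y$ of degree $g-1$ on the fibers, let $\Theta_\sF$ be the inverse determinant of cohomology of $\mathscr{U}\otimes\sF$. This invertible sheaf on $\bJ$ has a canonical section $\theta_\sF$, which defines a theta divisor on $J$. Its degree on the zero section is $-\chi(Y,\sF)$. An invertible sheaf $x$ on $Y$ of degree zero on the fibers defines a translation $t_x$ of $\bJ$, and $t_x^*\Theta_\sF\simeq\Theta_{\sF\otimes x}$. Put
\[\Theta'_\sF=\Theta_\sF\otimes\pi^*\OO(\chi(Y,\sF)),\]
which has degree zero on the zero section.

Using the section of $f$, fix $\sM$ of degree $g-1$ on the fibers. Let $y=\omega_Y\otimes\sM^{-2}$ and $\sM_j=\sM\otimes y^j$. By Riemann--Roch,
\begin{equation}\label{eqn:RR}
\chi(Y,\sM_j)=\varepsilon+\tfrac12\left(j-\tfrac12\right)^2(y\cdot y),\qquad\text{where }\varepsilon=\chi(\OO_Y)-K_Y^2/8>0.
\end{equation}
Let $\sH_j=\Theta'_\sM\otimes\Theta'_{\sM_j}$. The theorem of the square gives
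\begin{equation}\label{eqn:square}
\sH_j\simeq\sH_0\otimes(\sH_1\otimes\sH_0^{-1})^j,\qquad\sH_{2j}\simeq t_{y^j}^*\Theta_\sM^2\otimes\pi^*\OO(2\chi(Y,\sM_j)).
\end{equation}
The sheaves $\sV_j=\pi_*\sH_j$ and $\sW=\pi_*\Theta_\sM^2$ are vector bundles of rank $2^g$ on $\PP^1$.

\emph{Step 2: $\deg\sV_1-\deg\sW=2^{g+1}\varepsilon$.} For $i>0$, the sheaf $R^i\pi_*\sH_j$ is torsion. We claim that its length at a point $t\in\PP^1$ does not depend on $j$. Multiplication by $2$ on $\cJ$ is flat, quasi-finite and surjective. So there are a discrete valuation ring $\Lambda$, faithfully flat over $\OO_{\PP^1,t}$, and a point $z\in\cJ(\Lambda)$ with $2z=y$. The sheaves $\sH_j$ and $t_{jz}^*\sH_0$ agree on the generic fiber of $\bJ_\Lambda$. Since $\bJ_\Lambda$ is normal with integral special fiber, they are isomorphic. Flat base change proves the claim.

It follows that $\chi(\bJ,\sH_j)-\deg\sV_j$ is constant. By the first formula in (\ref{eqn:square}), $\deg\sV_j$ is then a polynomial in $j$. By the second,
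\[\deg\sV_{2j}=\deg\sW+2^{g+1}\chi(Y,\sM_j).\]
We evaluate this identity of polynomials at $j=1/2$, using (\ref{eqn:RR}).

\emph{Step 3: $\deg\sV_1+\deg\sW\geq0$.} This is a relative form of Wirtinger duality. Let $\psi(x,z)=(x+z,x-z)$ on $\cJ\times_{\PP^1}\cJ$. On the generic fiber, $[-1]^*\Theta_\sM\simeq\Theta_{\sM_1}$ by Serre duality. The seesaw principle and a comparison of degrees on the zero section give
\[\psi^*(\Theta_\sM\boxtimes\Theta_\sM)\simeq\Theta_\sM^2\boxtimes\sH_1.\]
The section $w=\theta_\sM(x+z)\theta_\sM(x-z)$ extends to $\bJ\times_{\PP^1}\bJ$ by normality, so it defines a homomorphism $\sW^\vee\rightarrow\sV_1$. It suffices to show that this is generically surjective.

Over $k'$, the kernel of $\psi$ is the diagonal copy of $J[2]$, and $w$ is invariant under it. The theta group schemes of $\Theta_\sM^2$ and $\sH_1$ are both extensions of $J[2]$ by $\mathbb{G}_m$. Hence, the image of $w\colon H^0(J,\Theta_\sM^2)^\vee\rightarrow H^0(J,\sH_1)$ is a nonzero subspace stable under the theta group scheme of $\sH_1$. In every characteristic, the sections of an ample invertible sheaf form an irreducible representation of its theta group scheme; this is Mumford's theorem \cite[Section~0]{Sek}. So the image is everything.

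\emph{Step 4: the divisor.} Steps 2 and 3 give $\deg\sV_1>0$. Thus, $\sH_1\otimes\pi^*\OO(-1)$ has a nonzero section $s$. Consider the natural morphism $\iota\colon\Pic^\tau Y\times\PP^1\rightarrow\cJ$. For $\sL\in\pic^\tau Y$, the degree of $\iota^*\Theta'_\sF$ on $\{\sL\}\times\PP^1$ is $\chi(Y,\sF)-\chi(Y,\sF\otimes\sL)=0$. So $\iota^*s$ is a section of an invertible sheaf of degree $-1$ on every fiber over $\Pic^\tau Y$. By cohomology and base change, the direct image of this sheaf on $\Pic^\tau Y$ is zero. Hence, $\iota^*s=0$, and the divisor of $s$ on $J$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Since $m\geq2$, there is a Lefschetz pencil in $|mH|$ \cite[5.7]{Del1}. Blowing up its base points gives $f\colon Y\rightarrow\PP^1$ with a section, and $K_Y^2<K_S^2\leq8\chi(\OO_Y)$. Let $C$ be the generic fiber over $k'$, and let $J$ be its Jacobian. By semicontinuity, the vanishing hypothesis holds for all points of $P(k')$. So Lemma~\ref{lem:restriction} embeds $P_{k'}$ in $J$. If $A_{k'}=J$, then $P=A$ and there is nothing to prove.

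Assume that $A_{k'}\neq J$. Let $V\subset H^1(C,\mathbb{Q}_\ell)$ be the span of the vanishing cycles. By \cite[4.3.9]{Del2}, we have an orthogonal decomposition $H^1(C,\mathbb{Q}_\ell)=H^1(S,\mathbb{Q}_\ell)\oplus V$. Thus, $V\neq0$ is the rational Tate module of $J/A_{k'}$, up to a twist. By \cite[5.8 and 5.10]{Del1}, the vanishing cycles are conjugate up to sign, and the monodromy group is open in $\mathrm{Sp}(V)$. These results hold in every characteristic, since the fibers have odd dimension.

A reducible fiber would have zero vanishing cycle, so all fibers are integral. An abelian subvariety of $J/A_{k'}$ is defined over a finite extension of $k(\PP^1)$, so its Tate module is stable under an open subgroup of $\mathrm{Sp}(V)$. Hence, $J/A_{k'}$ is simple. Lemma~\ref{lem:auxiliary} gives an ample divisor $E\supset P_{k'}$ with $E^g=2^gg!$, and Lemma~\ref{lem:zero} finishes the proof.
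\end{proof}

\begin{thm}\label{thm:degree}
Let $X\hookrightarrow\PP^r$ be a smooth connected projective variety of degree $D$. Then
\[\#(\NNS X)_\tor\leq\max\{18D^2,2^{360}\}^{3D^2}.\]
\end{thm}
\begin{proof}
We may assume that $2\leq\dim X<r$. Take $S$ as in Theorem~\ref{thm:lefschetz}. The total Chern class of $\sN_S(-1)$ is the restriction of $c(\sN_X(-1))\prod_{i\geq3}(1+(m_i-1)H)$. Hence,
\[s_0(S)=\Pi s_0,\qquad s_1(S)=\Pi(s_1+\sigma s_0),\qquad s_2(S)\leq\Pi(s_2+\sigma s_1+\sigma^2s_0).\]
We claim that
\begin{equation}\label{eqn:three}
m_2^2s_0(S)\leq D^2,\qquad m_2s_1(S)\leq D^2,\qquad s_2(S)\leq2D^2.
\end{equation}
If $m_2=1$, then $\Pi=1$ and $\sigma=0$, and the claim follows from Lemma~\ref{lem:si}(a). Otherwise, $m_2\leq\rho_2$. Since $\rho_2^2s_0\leq\rho_2s_1\leq s_2$ and $\sigma\leq u\rho_2/2$, the three left sides in (\ref{eqn:three}) are at most $(1+u/2)^j\Pi s_2$ for $j=0,1,2$, respectively. By (\ref{eqn:size}) and Lemma~\ref{lem:si}(a),
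\[\Pi s_2\leq(2/3)^us_{u+2}\leq(2/3)^uD^2,\]
so the claim follows from (\ref{eqn:elementary}).

The exact sequences for $\sT_S$ give
\[s_0(S)=H^2,\qquad s_1(S)=K_SH+3H^2,\qquad s_2(S)=K_S^2-c_2(S)+4K_SH+6H^2.\]
Suppose that $K_S^2>8\chi(\OO_S)$. By Noether's formula, $K_S^2>2c_2(S)$. Thus,
\[(K_S+4H)^2\leq2s_2(S)+4s_0(S)\leq8D^2,\]
and Theorems~\ref{thm:surface} and~\ref{thm:lefschetz} give $\#(\NNS X)_\tor\leq2^{1080D^2}$.

Suppose instead that $K_S^2\leq8\chi(\OO_S)$. By Theorem~\ref{thm:lefschetz}, we can apply Theorem~\ref{thm:theta} with $P=\Pic^\tau X$ and $m=2m_2$. By adjunction and (\ref{eqn:three}),
\[g=1+m_2K_SH+2m_2^2H^2\leq m_2s_1(S)+2m_2^2s_0(S)\leq3D^2.\]
Therefore, $\#(\NNS X)_\tor\leq6^gg!\leq(18D^2)^{3D^2}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
This section constructs varieties for which $(\NNS X)_\tor$ is large. We start from a failure of Kodaira vanishing for $H^1$ and a very ample sheaf. The very ample counterexamples of Lauritzen and Rao \cite{LR} concern higher cohomology groups. We obtain one for $H^1$ from an ample counterexample, by a covering trick like that of Bloch and Gieseker \cite{BG}.

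\begin{lem}\label{lem:cover}
Let $\charac k=p>0$ and $n\geq2$. Then there is a smooth connected $Y\hookrightarrow\PP^{2n+1}$ of dimension $n$, defined over $\overline{\mathbb{F}}_p$, with $H^1(Y,\OO_Y(-1))\neq0$.
\end{lem}
\begin{proof}
By Raynaud \cite{Ray} for $n=2$ and Mukai \cite[Theorem~2]{Muk} in general, there are a smooth connected projective $n$-fold $T$ in characteristic $p$ and an ample $\sL$ with $H^1(T,\sL^{-1})\neq0$. By specialization and semicontinuity, we may work over $\overline{\mathbb{F}}_p$.

Choose coprime integers $a,b\geq2$, both prime to $p$, such that $\sL^a$ and $\sL^b$ are very ample. Let $z_1,\dots,z_N$ be the union of general bases of $H^0(\sL^a)$ and $H^0(\sL^b)$, and let $w_i\in\{a,b\}$ be the degree of $z_i$. The divisors of the $z_i$ are smooth and meet transversally. Hence, the equations $y_i^{w_i}=z_i$ define a smooth subvariety $Y$ of the total space of $\sL^{\oplus N}$. The projection $\pi\colon Y\rightarrow T$ is finite, and
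\[\pi_*\OO_Y=\bigoplus_{0\leq\alpha_i<w_i}\sL^{-|\alpha|}y^\alpha.\]
Thus, $Y$ is connected and $H^1(Y,\pi^*\sL^{-1})\neq0$.

For $m\gg0$, the space $H^0(T,\sL^m)$ is spanned by monomials in the $z_i$. Indeed, write $m=as+bt$ with $0\leq t<a$, embed $T$ in a projective space $\PP$ by $\sL^a$, and apply Serre vanishing to the kernel of the surjection $\Sym^tH^0(\sL^b)\otimes\OO_\PP\rightarrow\sL^{bt}$. By the formula for $\pi_*\OO_Y$, the space $H^0(Y,\pi^*\sL^m)$ is then spanned by monomials in the $y_i\in H^0(Y,\pi^*\sL)$ for $m\gg0$. Since $\pi^*\sL$ is ample, the $y_i$ embed $Y$. A general projection, or a linear inclusion, places $Y$ in $\PP^{2n+1}$.
\end{proof}

For every smooth hyperplane section $Y'$ of $Y$, the kernel of $\Pic^\tau Y\rightarrow\Pic^\tau Y'$ has Lie algebra $H^1(Y,\OO_Y(-1))\neq0$. So this map is not a closed embedding, as anticipated in \cite[Section~7]{Kwe2}. The link with Kodaira vanishing goes back to \cite{BH} and \cite[Example~10.1]{Lan}.

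\begin{thm}\label{thm:examples}
Let $\charac k=p>0$ and $n\geq2$. There is an integer $\delta=\delta(p,n)$ with the following property. For every $r\geq2n+1$ and every $a\geq2$ prime to $p$, there is a smooth connected $n$-fold $X\hookrightarrow\PP^r$, defined by forms of degree $\leq\delta a$, such that
\[\deg X\leq\delta a^{r-n}\quad\text{and}\quad\#(\NNS X)_\tor\geq p^{a^r/r!}.\]
\end{thm}
\begin{proof}
Take $Y$ as in Lemma~\ref{lem:cover}. Let $\delta$ bound $\deg Y$ and the degrees of generators of its ideal. Embed $\PP^{2n+1}$ linearly in $\PP^r$, and choose general coordinates $x_0,\dots,x_r$. The coordinate hyperplanes then cut out smooth divisors on $Y$ which meet transversally. Let
\[\varphi\colon\PP^r\rightarrow\PP^r,\qquad(x_0:\dots:x_r)\mapsto(x_0^a:\dots:x_r^a),\]
and let $X=\varphi^{-1}(Y)$. Then $X$ is smooth of degree $a^{r-n}\deg Y$, and it is defined by forms of degree $\leq\delta a$.

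Let $I$ be the set of $\alpha\in\{0,\dots,a-1\}^{r+1}$ such that $a$ divides $|\alpha|$. Then
\[\varphi_*\OO_X=\bigoplus_{\alpha\in I}\OO_Y(-|\alpha|/a).\]
Hence, $X$ is connected. The number of summands $\OO_Y(-1)$ is
\[\binom{a+r}{r}-(r+1)\geq\binom{a+r-1}{r}\geq\frac{a^r}{r!},\]
so $h^1(\OO_X)\geq h^1(\OO_Y)+a^r/r!$.

The set $I$ also indexes the characters of the Galois group of $\varphi$. The $\alpha$-eigensheaf of $\varphi_*\overline{\mathbb{Q}}_{\ell,X}$ is the extension by zero of a rank one local system on the open subset $U_\alpha\subset Y$ where $\prod x_i^{\alpha_i}\neq0$. For $\alpha\neq0$, the variety $U_\alpha$ is smooth and affine of dimension $n\geq2$. By Artin vanishing and Poincar\'e duality, $H^1_c$ of this local system is zero. Therefore, $b_1(X)=b_1(Y)$, and $\dim(\Pic^0X)_\red\leq h^1(\OO_Y)$. We conclude that
\[\dim_k\Lie(\NNS X)_\tor\geq h^1(\OO_X)-\dim(\Pic^0X)_\red\geq a^r/r!.\]
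Finally, a group scheme whose Lie algebra has dimension $t$ has a Frobenius kernel of order $p^t$.
\end{proof}

\begin{thm}\label{thm:sharp}
Suppose that $\charac k=p>0$.
\begin{enumerate}[label=(\alph*)]
\item There is a constant $\delta$, depending only on $p$, such that for $r\geq5$ and $d\geq4\delta$,
\[\frac{1}{r!}\left(\frac{d}{2\delta}\right)^r\leq\log_2N(d,r)\leq(6d)^r.\]
\item We have $\log M(D)=D^{2+o(1)}$ as $D\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
The upper bounds are Theorems~\ref{thm:dr} and~\ref{thm:degree}. For every real $x\geq4$, the interval $[x/2,x]$ contains an integer $a$ prime to $p$. For (a), apply Theorem~\ref{thm:examples} with $n=2$ and $x=d/\delta$. For (b), fix $n$ and apply it with $r=2n+1$ and $x=(D/\delta)^{1/(n+1)}$. This gives
\[\liminf_{D\to\infty}\frac{\log\log M(D)}{\log D}\geq\frac{2n+1}{n+1},\]
and $n$ is arbitrary.
\end{proof}

The lower bound in (a) says little if $r$ is large compared with $d$. Elliptic surfaces with many multiple fibers cover that range. Together with Theorem~\ref{thm:dr}, they show that $\log\log N(d,r)$ is comparable to $r\log d$ for all $d\geq2$ and all large $r$.

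\begin{thm}\label{thm:fibers}
Let $k$ have any characteristic. There is $\kappa>0$ such that for all $d\geq2$ and $r\geq1/\kappa$, some smooth connected surface $X\hookrightarrow\PP^r$ defined by forms of degree $\leq d$ satisfies $\#(\NS X)_\tor\geq2^{d^{\kappa r}}$.
\end{thm}
\begin{proof}
Let $G=\mathbb{Z}/\ell$ act faithfully on $\PP^1$ by roots of unity and on an elliptic curve $E$ by translations. The fibration $T=(\PP^1\times E)/G\rightarrow\PP^1/G=\PP^1$ is smooth, apart from two fibers of multiplicity $\ell$ over $0$ and $\infty$. Fix a sufficiently ample embedding $T\hookrightarrow\PP^s$, so that the graph of the fibration is defined by forms of bidegrees $(2,0)$ and $(1,1)$.

For $t\geq3$, let $B\subset\PP^t$ be a smooth complete intersection of $t-1$ hypersurfaces of degree $d$. Map it to $\PP^1$ by two general linear forms, so that the map is \'etale over $0$ and $\infty$. Then $X=T\times_{\PP^1}B$ is smooth and connected. Its Segre image in $\PP^{(s+1)(t+1)-1}$ is defined by forms of degree $\leq d$.

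The projection $f\colon X\rightarrow B$ has $N=2d^{t-1}$ multiple fibers $\ell F_1,\dots,\ell F_N$. A rational function with vertical divisor comes from $B$. Hence, the classes $F_i-F_N$ generate a subgroup $(\mathbb{Z}/\ell)^{N-1}$ of $\pic^\tau X/f^*\pic^0B$. Since $X=(B'\times E)/G$ for a curve $B'$ with $B'/G=B$, we have $b_1(X)=b_1(B)+2$. So $\pic^0X/f^*\pic^0B$ has only $\ell^2$ elements killed by $\ell$. Thus,
\[\#(\NS X)_\tor\geq\ell^{N-3}\geq2^{d^{t-1}}.\]
Now take $\kappa=1/(6s+6)$ and $t=\lfloor(r+1)/(s+1)\rfloor-1$.
\end{proof}

The following points remain open here.

\begin{qst}
Suppose that $\charac k>0$. Does $\log N(d,4)$ grow like $d^4$? Can the factor $1/r!$ in Theorem~\ref{thm:sharp} be removed? Is $\log M(D)=O(D^2)$?
\end{qst}

\section{Application to Fundamental Groups}\label{sec:pi}
Let $X$ be a smooth connected projective variety with $x_0\in X(k)$, and let $\pi_1^N(X,x_0)$ be Nori's fundamental group scheme. By \cite[Section~6]{Kwe2} and \cite[Proposition~69]{Sti},
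\[\pi_1^N(X,x_0)^\ab_\tor\simeq(\NNS X)_\tor^\vee\quad\text{and}\quad\pi_1^\et(X,x_0)^\ab_\tor\simeq(\NNS X)_\tor^\vee(k),\]
where $\vee$ denotes the Cartier dual. Since Cartier duality preserves orders, our theorems have the following consequence.

\begin{cor}
If $X\hookrightarrow\PP^r$ has degree $D$ and is defined by forms of degree $\leq d$, then
\[\#\pi_1^\et(X,x_0)^\ab_\tor\leq\#\pi_1^N(X,x_0)^\ab_\tor\leq\min\left\{2^{(6d)^r},\ \max\{18D^2,2^{360}\}^{3D^2}\right\}.\]
Moreover, Theorem~\ref{thm:sharp} holds with $\pi_1^N(X,x_0)^\ab_\tor$ in place of $(\NNS X)_\tor$.
\end{cor}

\end{document}
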